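\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Qa}{\widetilde{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Generic restrictions of a tensor: asymptotic subrank and flattening ranks in arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
ABSTRACT. Let $T$ be a tensor of order $k$ over a field, and suppose that all of its flattenings have rank at least $n$. We ask how small the asymptotic subrank $\Qa(T)$ can be. The best bound known for arbitrary order is $n^{2/(k(k-1))}$. We show that the correct exponent has order $1/k$, and not $1/k^2$. Precisely,
$$\Qa(T)\geq n^{\frac{1}{3(k-1)}},$$
while no exponent larger than $1/(k-1)$ is possible. For $k\leq 7$ we prove that $1/(k-1)$ is the exact answer.

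For symmetric tensors we find the exact exponent in every order: it is $2/k$. The case $k=3$ answers a question of Bri\"et, Christandl, Leigh, Shpilka and Zuiddam, who proved the exponent $1/2$ and left open whether it is optimal.

\medskip\noindent
Math. Subject Class.: 15A69 (Primary); 68Q17, 13E10 (Secondary).\\
Key words and phrases: asymptotic subrank; flattening rank; generic restriction; asymptotic spectrum; symmetric tensor; Gorenstein algebra.

\section{Introduction and preliminary results}

A matrix of rank $n$ can be turned into the $n\times n$ identity by row and column operations. Consider now a tensor $T$ of order $k\geq 3$. Every way of dividing its $k$ factors into two groups turns $T$ into a matrix, called a {\it flattening}. Suppose that all these matrices have rank at least $n$. The main result of this paper is a lower bound, in terms of $n$ and $k$ only, for the size of the diagonal tensors that can be extracted from the powers of $T$.

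The growth rate of this size is Strassen's asymptotic subrank. It arises in the theory of matrix multiplication and in the slice rank method of additive combinatorics. In quantum information, its logarithm is the rate at which GHZ states can be distilled by stochastic local operations. See $[BCLSZ]$ and $[WZ]$ for these connections.

\medskip
Let us fix our notation. We work with finite-dimensional vector spaces over an infinite field $K$; finite fields are dealt with in Remark 2.16. Let $T\in V_1\otimes\dots\otimes V_k$, where $k\geq 3$. The elements of $[k]=\{1,\dots,k\}$ are the {\it legs} of $T$. We write $T\geq T'$, and call $T'$ a {\it restriction} of $T$, if $T'=(f_1\otimes\dots\otimes f_k)T$ for some linear maps $f_i$. The {\it Kronecker product} $T\boxtimes T'$ is the tensor product, viewed as a tensor of order $k$ with factors $V_i\otimes V_i'$.

Put $\langle m\rangle=\sum_{a=1}^m e_a^{\otimes k}$. The {\it subrank} $Q(T)$ is the largest $m$ such that $T\geq\langle m\rangle$, and the {\it asymptotic subrank} is
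$$\Qa(T)=\lim_{N\to\infty}Q(T^{\boxtimes N})^{1/N}.$$
A {\it cut} is a non-empty proper subset $S$ of $[k]$. The corresponding flattening of $T$ is the linear map $\bigotimes_{j\notin S}V_j^*\to\bigotimes_{i\in S}V_i$. Its rank is denoted by $\rk_S(T)$, and it is multiplicative under $\boxtimes$. Finally, $T$ is {\it symmetric} if all the $V_i$ are equal and $T$ is invariant under permutations of the legs.

\medskip
In order three, the following is known.

\stm{Theorem 1.1 ($[BCLSZ]$).}{\it Let $k=3$, and suppose that $\rk_S(T)\geq n$ for every cut $S$. Then $\Qa(T)\geq n^{1/3}$. If $T$ is symmetric, then $\Qa(T)\geq n^{1/2}$.}
\pf See $[BCLSZ]$, Theorems 1.8 and 1.9.\eop

The authors of $[BCLSZ]$ leave open whether either exponent is optimal. The first bound was later extended to all orders.

\stm{Theorem 1.2 ($[CHNVZ]$).}{\it Suppose that $\rk_S(T)\geq n$ for every cut $S$. Then $\Qa(T)\geq n^{2/(k(k-1))}$.}
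\pf See $[CHNVZ]$, Theorem 3.2 and the corollary that follows it.\eop

To our knowledge this is the best general bound. It leaves undecided even the order of magnitude of the optimal exponent as a function of $k$. We will prove:

\stm{Theorem 2.10 (Main Theorem).}{\it Suppose that $\rk_S(T)\geq n\geq 2$ for every cut $S$. Then $\Qa(T)\geq n^{1/(3(k-1))}$. If $k\leq 7$, then $\Qa(T)\geq n^{1/(k-1)}$.}

\stm{Theorem 2.12.}{\it If $T$ is symmetric and $\rk_{\{1\}}(T)=n\geq 1$, then $\Qa(T)\geq n^{2/k}$.}

\medskip
The Main Theorem improves Theorem 1.2 for every $k\geq 3$. By Examples 2.11 and 2.13, the exponents $1/(k-1)$ and $2/k$ cannot be increased. Thus we find the optimal exponent exactly for symmetric tensors of any order, and for all tensors of order at most 7. For arbitrary tensors of order $k\geq 8$ we find it only up to a factor of 3.

\medskip
Our starting point is an idea of Zanello $[Za]$. He bounds from below the number of independent partial derivatives that survive in a generic subspace of a space of forms. To do so he moves along a flag of generic subspaces, one dimension at a time, and the argument rests on a theorem of Iarrobino $[Ia]$ about pencils. We run a descent of this kind in each leg of a tensor. The outcome (Lemma 2.2) is that any space of tensors can be mapped, by linear maps on the legs, {\it onto} a full tensor product of almost the same dimension. The pencil statement that we need goes back to Flanders $[Fl]$. Related rank inequalities are the core of $[BCLSZ]$ and $[CHNVZ]$, and for order three $[ALP]$ studies spectral points through restrictions to matrix multiplication tensors.

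This descent suffices for symmetric tensors. For the Main Theorem there is a further difficulty: the rank across a cut may be spread over many legs, with only a small part in each one. We overcome it by first moving several legs to a single one, and accounting for the cost of the move (Theorem 2.5). What remains is a problem about spanning trees in a finite metric space.

We now recall the two results from the literature that are used in the proofs.

\stm{Definition-Remark 1.3.}A {\it spectral point} is a function $F$ from tensors of order $k$ over $K$ to $\mathbb R_{\geq 0}$ which is monotone under restriction, multiplicative under $\boxtimes$, additive under direct sums, and satisfies $F(\langle 1\rangle)=1$. In particular $F(\langle m\rangle)=m$, and $F(T)\geq\Qa(T)\geq 1$ for every $T\neq 0$.

\stm{Theorem 1.4 (Strassen).}{\it For $T\neq 0$, the number $\Qa(T)$ is the minimum of $F(T)$ over all spectral points $F$. It does not change under field extensions.}
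\pf See $[St]$, Section 3; the second assertion is Theorem 3.10 there. For tensors of arbitrary order see also $[WZ]$ and $[CHNVZ]$.\eop

For distinct legs $i,j$, let $E_{ij}(m)$ be the tensor of order $k$ which is $\sum_{a=1}^m e_a\otimes e_a$ in the legs $i$ and $j$, and is $1\in K$ in every other leg.

\stm{Theorem 1.5 (Vrana--Christandl).}{\it Let $G$ be a multigraph on $[k]$ with edge-connectivity $c$. Then the Kronecker product of the tensors $E_{ij}(2)$, over all the edges $ij$ of $G$, has asymptotic subrank $2^c$.}
\pf See $[VC]$. The proof there is a monomial degeneration, so it is valid over any field.\eop

\section{The main result}

We begin with the classical fact about pencils.

\stm{Lemma 2.1.}{\it Let $\mathcal M$ be a vector space of linear maps $U\to Y$, and let $M\in\mathcal M$ have the largest rank. Then $M'(\ker M)\subseteq M(U)$ for every $M'\in\mathcal M$.}
\pf Let $Mu_1,\dots,Mu_c$ be a basis of $M(U)$, and suppose that $Mu=0$ and $M'u\notin M(U)$. The vectors
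$$(M+tM')u_1,\ \dots,\ (M+tM')u_c,\ M'u$$
are independent for $t=0$, hence for all but finitely many $t\in K$. Since $(M+tM')u=tM'u$, some $M+tM'$ has rank greater than $c$. This is a contradiction.\eop

\stm{Lemma 2.2.}{\it Let $W\subseteq V_1\otimes\dots\otimes V_s$ be a subspace with $1\leq\dim W\leq m$, and put $\lambda=1+\ln m$. Then there are integers $d_i\geq 1$ and linear maps $f_i:V_i\to K^{d_i}$ such that
$$(f_1\otimes\dots\otimes f_s)(W)=K^{d_1}\otimes\dots\otimes K^{d_s}\qquad\text{and}\qquad d_1\cdots d_s\geq\frac{\dim W}{\lambda^{s-1}}.$$}
\pf We use induction on $s$, the case $s=1$ being clear. Let $Y=V_1\otimes\dots\otimes V_{s-1}$. Each $\xi\in V_s^*$ gives a map $M_\xi=\mathrm{id}\otimes\xi:W\to Y$, and these maps have no common kernel.

Put $W_0=W$. As long as $W_{j-1}\neq 0$, choose $\xi_j$ so that the restriction of $M_{\xi_j}$ to $W_{j-1}$ has the largest possible rank, and set
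$$Y_j=M_{\xi_j}(W_{j-1})\neq 0,\qquad W_j=W_{j-1}\cap\ker M_{\xi_j}.$$
The process ends after at most $m$ steps, and $\sum_j\dim Y_j=\dim W$. Since $\sum_{j\leq m}1/j\leq\lambda$, there is an index $t$ with $t\dim Y_t\geq(\dim W)/\lambda$. Moreover, Lemma 2.1, applied to the restrictions of the $M_\xi$ to $W_{j-1}$, gives $Y_{j+1}\subseteq Y_j$.

By induction there is a map $f=f_1\otimes\dots\otimes f_{s-1}$ which sends $Y_t$ onto $Z=K^{d_1}\otimes\dots\otimes K^{d_{s-1}}$, where $\dim Z\geq(\dim Y_t)/\lambda^{s-2}$. Then $f(Y_j)=Z$ for all $j\leq t$. Let $d_s=t$ and $f_s=(\xi_1,\dots,\xi_t)$. On $W$, the map $f\otimes f_s$ is
$$W\to Z^t,\qquad u\mapsto(fM_{\xi_1}u,\dots,fM_{\xi_t}u).$$
As $u$ ranges over $W_{j-1}$, the first $j-1$ components vanish and the $j$-th one takes every value in $Z$. Hence this map is onto. Finally, $t\dim Z\geq(\dim W)/\lambda^{s-1}$.\eop

\stm{Corollary 2.3.}{\it Let $p$ be a leg, and let $B$ be a non-empty set of legs not containing $p$. Suppose that $\dim V_i=1$ for $i\notin B\cup\{p\}$, and that $1\leq\rk_{\{p\}}(T)\leq m$. Then there are integers $c_j\geq 1$, for $j\in B$, such that
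$$T\geq\mathop{\boxtimes}_{j\in B}E_{pj}(c_j)\qquad\text{and}\qquad\prod_{j\in B}c_j\geq\frac{\rk_{\{p\}}(T)}{(1+\ln m)^k}.$$}
\pf Apply Lemma 2.2 to the image of $V_p^*\to\bigotimes_{j\in B}V_j$. We get a restriction of $T$ which is a surjective map $V_p^*\to\bigotimes_{j\in B}K^{c_j}$. Composing it with a right inverse is a restriction in the leg $p$. The result is the identity of $\bigotimes_{j\in B}K^{c_j}$, and this is the tensor of the statement.\eop

\stm{Definition-Remark 2.4.}Let $F$ be a spectral point. For $i\neq j$ put $w_{ij}=\log_2F(E_{ij}(2))$, and put $w_{ii}=0$. These numbers have the following standard properties.

i) We have $F(E_{ij}(m))=m^{w_{ij}}$, because the left side is a multiplicative and non-decreasing function of $m$. Also $0\leq w_{ij}\leq 1$, since $\langle 2\rangle\geq E_{ij}(2)\geq\langle 1\rangle$.

ii) Let $i\neq p$ and $\dim V_i=m$. Let $T'$ be obtained from $T$ by {\it moving the leg $i$ to $p$}: it is the same tensor, but with $V_p\otimes V_i$ as its $p$-th factor and $K$ as its $i$-th factor. Contracting $V_i\otimes K^m\to K$ in the leg $i$ shows that $T\boxtimes E_{ip}(m)\geq T'$. (This is teleportation.) Therefore
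$$F(T)\,m^{w_{ip}}\geq F(T').$$

iii) Moving the leg $j$ of $E_{ij}(2)$ to a third leg $l$ gives $E_{il}(2)$. Hence $w_{il}\leq w_{ij}+w_{jl}$, and $w$ is a pseudometric on $[k]$.

iv) By Theorem 1.5, a multigraph $G$ on $[k]$ with edge-connectivity at least $c$ satisfies $\sum_{ij\in G}w_{ij}\geq c$.

\medskip
The next inequality is the key step. We write $a_+=\max(a,0)$.

\stm{Theorem 2.5.}{\it Let $F$ be a spectral point, and let $S$ be a cut with $\rk_S(T)\geq n\geq 2$. For $p\in S$, put $\delta_p=\min_{j\notin S}w_{pj}$. Then there is a probability vector $(x_i)_{i\in S}$ such that, for every $p\in S$,
$$\sum_{i\in S}x_i(\delta_p-w_{ip})_+\leq\frac{\log F(T)}{\log n}.$$}
\pf Fix $N\geq 1$ and put $\lambda=1+N\ln n$. Choose a subspace of dimension $n^N$ in the image of the $S$-flattening of $T^{\boxtimes N}$, and apply Lemma 2.2 to it. We obtain a restriction $T_N$ of $T^{\boxtimes N}$ whose factors at the legs $i\in S$ are spaces $K^{d_i}$, whose $S$-flattening is onto $\bigotimes_{i\in S}K^{d_i}$, and such that
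\begin{equation}\label{dims}
n^N/\lambda^k\leq\prod_{i\in S}d_i\leq n^N.
\end{equation}

{\it Claim.} For every $p\in S$,
\begin{equation}\label{claim}
\sum_{i\in S}(\delta_p-w_{ip})_+\log d_i\leq N\log F(T)+k\log\lambda.
\end{equation}

{\it Proof of claim.} If $\delta_p=0$, the left side is zero and there is nothing to prove. Otherwise, the set $A=\{i\in S: w_{ip}<\delta_p\}$ contains $p$. Put $D=\prod_{i\in A}d_i$.

Apply a non-zero linear form in each leg of $T_N$ that lies in $S\setminus A$. The $S$-flattening of the result is still onto, now with target $\bigotimes_{i\in A}K^{d_i}$. Next move all the legs in $A\setminus\{p\}$ to $p$, and call the new tensor $T'$. By 2.4, ii),
$$F(T)^N\prod_{i\in A}d_i^{\,w_{ip}}\geq F(T').$$
The factors of $T'$ at the legs in $S\setminus\{p\}$ have dimension one, and $\rk_{\{p\}}(T')=D\leq n^N$. By Corollary 2.3 with $B=[k]\setminus S$, there are integers $c_j\geq 1$ with
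$$F(T')\geq\prod_{j\notin S}c_j^{\,w_{pj}}\geq\Big(\prod_{j\notin S}c_j\Big)^{\delta_p}\geq(D/\lambda^k)^{\delta_p}\geq D^{\delta_p}/\lambda^k.$$
The last step uses $\delta_p\leq 1$. Combining the two displays and taking logarithms proves the claim.

Now put $x_i^{(N)}=(\log d_i)/(N\log n)$. These numbers lie in $[0,1]$ and do not depend on $p$. By (\ref{dims}), their sum tends to 1 as $N\to\infty$. Let $x$ be a limit point of the vectors $x^{(N)}$. Dividing (\ref{claim}) by $N\log n$ and passing to the limit gives the result.\eop

From here through Lemma 2.9, we fix a spectral point $F$ and a tensor $T$ with $\rk_S(T)\geq n\geq 2$ for every cut $S$. We put
$$v=\frac{\log F(T)}{\log n}\geq 0.$$
Notice that $v>0$. Indeed, suppose that $v=0$, and apply Theorem 2.5 at a leg $p$ with $x_p>0$. We get $\delta_p=0$, so every cut is crossed by an edge with $w_{ij}=0$. These edges form a connected graph, contradicting 2.4, iv).

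We may therefore rescale. From now on, the {\it length} of an edge $ij$ is $u_{ij}=w_{ij}/v$, and the length of a multigraph is the sum of the lengths of its edges. Theorem 2.5 says that each cut $S$ carries a probability vector $x$ such that
\begin{equation}\label{key}
\sum_{i\in S}x_i(r_p-u_{ip})_+\leq 1\quad\text{for all }p\in S,\qquad\text{where }r_p=\min_{j\notin S}u_{pj}.
\end{equation}

\stm{Example 2.6.}i) For $S=\{p\}$, inequality (\ref{key}) says that some other leg is at distance at most 1 from $p$.

ii) Let the cut $S$ be the vertex set of a path of length $L$, with ends $p$ and $p'$. Then $u_{ip}+u_{ip'}\leq L$ for all $i\in S$. Adding the inequalities (\ref{key}) for $p$ and $p'$, we get $r_p+r_{p'}\leq 2+L$.

\medskip
In general, a set of legs can be far from all the other legs only if its spanning trees are long. To make this precise, define
$$\rho(L)=\begin{cases}1+L/2,&0\leq L\leq 2,\\ \sqrt{2L},&L\geq 2.\end{cases}$$
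This function is increasing and concave, and $\rho(L)\geq\max(1,\sqrt{2L})$ for all $L\geq 0$.

\stm{Lemma 2.7.}{\it Let $S$ be a cut which has a spanning tree of length $L$, and let $r=\min\{u_{ij}:i\in S,\ j\notin S\}$. Then $r\leq\rho(L)$.}
\pf If $L=0$, all distances within $S$ vanish, and (\ref{key}) gives $r\leq 1$. Let $L>0$. For $p\in S$, let $\mu_p$ be the total length of the edges of the tree at $p$, so that $\sum_p\mu_p=2L$.

Fix $i\in S$. Take a closed walk $i=p_0,p_1,\dots,p_m=i$ that uses each edge of the tree twice. Let $t_l$ be the length travelled up to $p_l$, so that $t_0=0$ and $t_m=2L$. Since $u_{ip_l}\leq\min(t_l,2L-t_l)$, we have
$$(r-u_{ip_l})_+\geq g(t_l),\qquad\text{where }g(t)=\max(0,\ r-t,\ r-2L+t).$$
The function $g$ is convex, so the trapezoid rule overestimates its integral. Therefore
$$\sum_{p\in S}\mu_p(r-u_{ip})_+\geq\sum_{l=1}^m(t_l-t_{l-1})\frac{g(t_{l-1})+g(t_l)}{2}\geq\int_0^{2L}g(t)\,dt.$$
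The integral does not depend on $i$. It equals $r^2$ if $r\leq L$, and $2rL-L^2$ if $r\geq L$.

Multiply (\ref{key}) by $\mu_p$, sum over $p$, and use $r_p\geq r$. It follows that the integral is at most $2L$. If $r\leq L$, we get $r\leq\sqrt{2L}\leq\rho(L)$. If $r>L$, we get $r\leq 1+L/2$. This forces $L<2$, and so again $r\leq\rho(L)$.\eop

\stm{Lemma 2.8.}{\it There is a spanning tree on $[k]$ of length at most $3(k-1)$.}
\pf We follow Kruskal's algorithm. Start from the graph on $[k]$ with no edges, and repeatedly add a shortest edge among those joining two different components. We claim that, at every stage, a component $S$ whose tree has length $L$ satisfies
\begin{equation}\label{inv}
L+2\rho(L)+1\leq 3|S|.
\end{equation}
For a single vertex, both sides are equal to 3.

Suppose that an edge of length $r$ joins two components $S$ and $S'$, whose trees have lengths $L\leq L'$. No edge leaving $S$ is shorter than $r$. Hence $r\leq a$ by Lemma 2.7, where $a=\rho(L)\geq 1$. Inequality (\ref{inv}) for $S\cup S'$ will follow from those for $S$ and $S'$ once we show that
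\begin{equation}\label{merge}
r+2\rho(L+L'+r)\leq 2\rho(L)+2\rho(L')+1.
\end{equation}
By concavity and $L'\geq L$, we have
$$\rho(L+L'+r)-\rho(L')\leq\rho(2L+r)-\rho(L).$$
So it is enough to check that $r+2\rho(2L+r)\leq 4a+1$. Now $2L+r\leq a^2+a$ and $a^2+a\geq 2$, whence
$$\rho(2L+r)\leq\sqrt{2a^2+2a}\leq\frac{3a+1}{2}.$$
The last inequality is equivalent to $(a-1)^2\geq 0$. Together with $r\leq a$, this proves (\ref{merge}).

At the end of the algorithm, (\ref{inv}) and $\rho(L)\geq 1$ give $L\leq 3k-3$.\eop

For small $k$ it is better to use cycles as well as trees.

\stm{Lemma 2.9.}{\it If $k\leq 7$, there is a 2-edge-connected multigraph on $[k]$ of length at most $2(k-1)$.}
\pf Consider the graph formed by the edges of length at most 1, and choose a spanning tree in each of its components. The tree of a component $C$ has length at most $|C|-1$. If there is only one component, we double its tree and we are done.

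By Example 2.6, i), every component has at least two vertices. So we may assume that there are two or three components. In the first case one of them has at most three vertices, and in the second case all of them do.

If $|C|\leq 3$, the tree of $C$ is a path. Add to each of its two ends a shortest edge leading from that end out of $C$. We call these two edges the {\it exits} of $C$, and the extended path the {\it ear} of $C$. By Example 2.6, ii), the ear has length at most $2+2(|C|-1)=2|C|$.

We will choose one component as the {\it root}, and take its doubled tree together with the ears of the other components. The total length is then at most $2(k-1)$. It remains to choose the root so that this multigraph is 2-edge-connected. Recall that this property is preserved when we attach a path with both of its ends (possibly equal) in the part already built.

If there are two components, take a largest one as the root. Let there be three components $A,B,C$. Suppose first that both exits of one of them, say $A$, lead to the same component, say $B$. Take $B$ as the root, attach the ear of $A$, and then attach the ear of $C$.

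Otherwise, each component has one exit to each of the other two. Take $C$ as the root. The ear of $A$ runs from $C$ to a vertex $b\in B$. Continue from $b$ along the ear of $B$, in the direction that leads to $C$. This gives a path with both ends in $C$ which contains $A$, and we attach it first. The rest of the ear of $B$ is a path from $b$ to a vertex of $A$, and we attach it last.\eop

We can now prove our main result.

\stm{Theorem 2.10 (Main Theorem).}{\it Suppose that $\rk_S(T)\geq n\geq 2$ for every cut $S$. Then
$$\Qa(T)\geq n^{\frac{1}{3(k-1)}}.$$
If $k\leq 7$, then
$$\Qa(T)\geq n^{\frac{1}{k-1}}.$$}
\pf By Theorem 1.4 there is a spectral point with $F(T)=\Qa(T)$. Write $F(T)=n^v$ as above, so that $w_{ij}=v\,u_{ij}$. Applying 2.4, iv) to the tree of Lemma 2.8, we get $3(k-1)v\geq 1$. For $k\leq 7$, applying it to the multigraph of Lemma 2.9, we get $2(k-1)v\geq 2$.\eop

The next example shows that the second bound is sharp up to a factor of 2, and that the exponent in the first is sharp up to a factor of 3. It is a version in order $k$ of the example with $\Qa=2\sqrt{n-1}$ recalled in $[BCLSZ]$. We use the {\it slice rank}, that is, the least number of summands needed to write a tensor as a sum of tensors each having $\rk_{\{i\}}=1$ for some leg $i$. It is an upper bound for the subrank ($[Ta]$).

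\stm{Example 2.11.}Let $n\geq 2$, and let $\Omega$ be the set of tuples $a=(a_2,\dots,a_k)$ in $\{0,\dots,n-1\}^{k-1}$ with at most one non-zero entry. Consider
$$T=\sum_{a\in\Omega}e_a\otimes e_{a_2}\otimes\dots\otimes e_{a_k}\in K^\Omega\otimes K^n\otimes\dots\otimes K^n.$$
If $S$ is a cut with $1\notin S$, then $\rk_S(T)=1+|S|(n-1)$. Hence the least flattening rank of $T$ is $n$.

Each term of $T^{\boxtimes N}$ has a leg $j\geq 2$ in which at most $N/(k-1)$ of the $N$ indices are non-zero. In a given leg there are at most $2^N(n-1)^{N/(k-1)}$ basis vectors of this kind. So the slice rank of $T^{\boxtimes N}$ is at most $k-1$ times this number, and
$$\Qa(T)\leq 2(n-1)^{\frac1{k-1}}.$$

We turn to symmetric tensors. Here a single flattening rank is enough.

\stm{Theorem 2.12.}{\it If $T$ is symmetric and $\rk_{\{1\}}(T)=n\geq 1$, then $\Qa(T)\geq n^{2/k}$.}
\pf Let $F$ be a spectral point, and let $\overline w$ be the average of the $w_{ij}$ over all pairs of distinct legs. Averaging 2.4, iv) over all Hamiltonian cycles gives $k\overline w\geq 2$.

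By Corollary 2.3, $T^{\boxtimes N}$ restricts to the Kronecker product of tensors $E_{1j}(c_j)$, for $j=2,\dots,k$, where $\prod_jc_j\geq n^N/(1+N\ln n)^k$. Since $T^{\boxtimes N}$ is symmetric, it also restricts to every tensor obtained from this product by permuting the legs. Hence, for every permutation $\sigma$ of $[k]$,
$$N\log F(T)\geq\sum_{j=2}^kw_{\sigma(1)\sigma(j)}\log c_j.$$
Averaging over $\sigma$, we obtain
$$N\log F(T)\geq\frac2k\big(N\log n-k\log(1+N\ln n)\big).$$
Divide by $N$, let $N\to\infty$, and apply Theorem 1.4.\eop

\stm{Example 2.13.}Let $V$ have a basis made of vectors $y_1,\dots,y_m$ and vectors $z_\alpha$, one for each multiset $\alpha$ of $k-1$ elements of $\{1,\dots,m\}$. The number of the $z_\alpha$ is $t=\binom{m+k-2}{k-1}$. Let $P$ be the sum of all the basis tensors of $V^{\otimes k}$ that have some $z_\alpha$ in one leg and, in the other legs, the vectors $y_a$ for $a\in\alpha$, in any order.

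The tensor $P$ is symmetric. Its slices along the first leg are non-zero and have pairwise disjoint supports. Thus $\rk_{\{1\}}(P)=n$, where $n=m+t$.

Each term of $P^{\boxtimes N}$ has a leg in which at most $N/k$ of the $N$ vectors are of type $z$. Since $t\geq m$, there are at most $2^Nt^{N/k}m^{N(k-1)/k}$ such basis vectors in a given leg. Bounding the slice rank as in Example 2.11, and using $m^{k-1}\leq(k-1)!\,t$, we get
$$\Qa(P)\leq 2\,(t\,m^{k-1})^{1/k}\leq 2k\,n^{2/k}.$$
Letting $m\to\infty$ shows that the exponent in Theorem 2.12 is optimal for every $k$. In particular, the optimal exponent for symmetric tensors of order three is $2/3$.

In characteristic zero, $P$ is the polarization of a full Perazzo form (see $[BGIZ]$). For $k=4$ and $m=3$, its flattening ranks form Stanley's non-unimodal Gorenstein $h$-vector $(1,13,12,13,1)$.

\medskip
In the language of artinian algebras used in $[Za]$, Theorem 2.12 takes the following form.

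\stm{Corollary 2.14.}{\it Let $A$ be a standard graded artinian Gorenstein algebra of codimension $r$ and socle degree $e\geq 3$. Then the multiplication tensor $A_1^{\otimes e}\to A_e\cong K$ has asymptotic subrank at least $r^{2/e}$. For each $e$, the exponent is optimal.}
\pf The tensor is symmetric. It has $\rk_{\{1\}}=r$, because $A_{e-1}$ is spanned by products of linear forms and the pairing $A_1\times A_{e-1}\to A_e$ is perfect. So Theorem 2.12 applies. For optimality, view $P$ as a linear functional on $\mathrm{Sym}^e(V^*)$, and take the Gorenstein algebra that corresponds to it by Macaulay duality.\eop

\stm{Remark 2.15.}The upper bounds in Examples 2.11 and 2.13 were obtained by bounding the slice rank. Hence Theorems 2.10 and 2.12, with the same statements of sharpness, also hold for the asymptotic slice rank, and for any parameter that lies between it and $\Qa$, such as the asymptotic partition rank. We do not know whether the bound $n^{1/(k-1)}$ holds for all tensors when $k\geq 8$.

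\stm{Remark 2.16.}We used that $K$ is infinite only in Lemma 2.1. Flattening ranks do not change under field extensions, and neither does $\Qa$, by Theorem 1.4. The two examples are valid over any field. Therefore Theorems 2.10 and 2.12, and their sharpness, hold over finite fields as well.

\section*{References}

\noindent
$[ALP]$ \ J. Alman, B. Li and K. Pratt: {\it The edge of the asymptotic spectrum of tensors}, preprint (arXiv:2604.01386).\\
$[BCLSZ]$ \ J. Bri\"et, M. Christandl, I. Leigh, A. Shpilka and J. Zuiddam: {\it Discreteness of asymptotic tensor ranks}, Discrete Analysis (2025), No. 15.\\
$[BGIZ]$ \ L. Bezerra, R. Gondim, G. Ilardi and G. Zappal\`a: {\it On minimal Gorenstein Hilbert functions}, arXiv:2206.05572.\\
$[CHNVZ]$ \ M. Christandl, K. Hoeberechts, H. Nieuwboer, P. Vrana and J. Zuiddam: {\it Asymptotic tensor rank is characterized by polynomials}, arXiv:2411.15789.\\
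$[Fl]$ \ H. Flanders: {\it On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.\\
$[Ia]$ \ A. Iarrobino: {\it Hilbert functions of Gorenstein algebras associated to a pencil of forms}, arXiv:math/0412361.\\
$[St]$ \ V. Strassen: {\it The asymptotic spectrum of tensors}, J. Reine Angew. Math. 384 (1988), 102--152.\\
$[Ta]$ \ T. Tao: {\it A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post (2016).\\
$[VC]$ \ P. Vrana and M. Christandl: {\it Entanglement distillation from Greenberger--Horne--Zeilinger shares}, Comm. Math. Phys. 352 (2017), 621--627.\\
$[WZ]$ \ A. Wigderson and J. Zuiddam: {\it Asymptotic spectra: theory, applications and extensions}, manuscript (2022).\\
$[Za]$ \ F. Zanello: {\it Partial derivatives of a generic subspace of a vector space of forms: quotients of level algebras of arbitrary type}, arXiv preprint (2005).

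\end{document}
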